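\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of asymptotic self-similarity for diffusion
equations with radial limits at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay, Joly, and Raugel showed that localized solutions of a diffusion
equation in $\R^n$ approach a self-similar solution, at an algebraic rate,
when the diffusion matrix is asymptotically homogeneous of degree zero. They
obtained the same conclusion for small solutions of semilinear equations. We
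give a short proof of both results, in the same weighted norms and with the
same range of rates. The argument is identical in all dimensions $n \ge 2$
and allows measurable coefficients. A single H\"older estimate at the origin
yields both a spectral gap for the limiting equation and a bound on the
difference between the true and the limiting evolutions over one unit of
logarithmic time. The linear theorem follows by summing these differences,
and the semilinear theorem is a corollary of the linear one.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the behavior for large times of solutions to
\begin{equation}\label{ueq}
  \partial_t u \,=\, \div\bigl(A(x)\nabla u\bigr) + N(u)\,,
  \qquad x \in \R^n\,, \quad t > 0\,,
\end{equation}
where $n \ge 2$. The real matrix $A(x)$ is measurable and symmetric, and
there are constants $\lambda_2 \ge \lambda_1 > 0$ such that
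\begin{equation}\label{elliptic}
  \lambda_1|\xi|^2 \,\le\, \bigl(A(x)\xi,\xi\bigr) \,\le\, \lambda_2|\xi|^2\,,
  \qquad x,\xi \in \R^n\,.
\end{equation}
The function $N$, which may be zero, satisfies for some $C_0 > 0$ and
$\sigma > 1 + 2/n$ the bounds
\begin{equation}\label{Nhyp}
  |N(u)| \,\le\, C_0|u|^\sigma\,, \qquad
  |N(u) - N(\tilde u)| \,\le\, C_0|u - \tilde u|\,, \qquad u,\tilde u \in \R\,.
\end{equation}

If $A$ tends to a constant at infinity \cite{DZ1,DC}, or if $A$ is periodic
\cite{DZ2}, the long-time asymptotics are those of a heat equation with
constant coefficients. Gallay, Joly, and Raugel \cite{GJR}, extending the
one-dimensional work \cite{GR}, treated a third case, where the limit of $A$
depends on the direction. As they do, we assume that there is a measurable
symmetric matrix $A_\infty(x)$, also satisfying \eqref{elliptic}, such that
\begin{equation}\label{Ahyp}
  A_\infty(rx) \,=\, A_\infty(x)\,, \qquad
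  \|A(x) - A_\infty(x)\| \,\le\, K|x|^{-\nu}\,, \qquad x \neq 0\,,\quad r > 0\,,
\end{equation}
for some $K,\nu > 0$. In the self-similar variables
\begin{equation}\label{variables}
  y \,=\, \frac{x}{\sqrt{1+t}}\,, \qquad \tau \,=\, \log(1+t)\,, \qquad
  v(y,\tau) \,=\, (1+t)^{n/2}\,u(x,t)\,,
\end{equation}
equation \eqref{ueq} becomes
\begin{equation}\label{veq}
  \partial_\tau v \,=\, \div\bigl(A(e^{\tau/2}y)\nabla v\bigr)
  + \frac12\,y\cdot\nabla v + \frac n2\,v + \cN(\tau,v)\,,
\end{equation}
with $\cN(\tau,v) = e^{(1+n/2)\tau}N(e^{-n\tau/2}v)$. Solutions are understood
in the usual semigroup sense, see \eqref{mild}. As $\tau \to +\infty$, the
right-hand side of \eqref{veq} formally reduces to
\[
  Lv \,=\, \div\bigl(A_\infty(y)\nabla v\bigr) + \frac12\,y\cdot\nabla v
  + \frac n2\,v\,,
\]
and the asymptotic profile is the steady state of that operator.

\begin{prop}\label{phiprop}
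Exactly one function $\phi \in H^1(\R^n) \cap L^1(\R^n)$ satisfies
$L\phi = 0$ and $\int\phi\dd y = 1$. It is H\"older continuous, and
$C^{-1}e^{-C|y|^2} \le \phi(y) \le Ce^{-|y|^2/C}$ for some $C \ge 1$.
\end{prop}

Convergence is measured in the space $L^2(m)$ with norm
\[
  \|v\|_{L^2(m)}^2 \,=\, \int_{\R^n}(1+|y|^2)^m|v(y)|^2\dd y\,,
\]
which embeds into $L^1(\R^n)$ if $m > n/2$. The rate depends on the
regularity theory of the operator $H = -\div(A_\infty\nabla\,\cdot\,)$, with
domain $D(H) = \{\psi \in H^1(\R^n)\,|\,H\psi \in L^2(\R^n)\}$. We say that
$\beta \in (0,1]$ is {\em admissible} if there is a constant $C$ such that
\begin{equation}\label{admissible}
  |\psi(x) - \psi(0)| \,\le\, C|x|^\beta\,[\psi]\,, \qquad\hbox{where}\quad
  [\psi] \,=\, \|\psi\|_{L^\infty} + \|H\psi\|_{L^\infty} + \|\nabla\psi\|_{L^2}\,,
\end{equation}
for all $x \in \R^n$ and all $\psi \in D(H)$ with $[\psi] < \infty$. Only the
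case $|x| < 1$ matters here. Such functions $\psi$ are continuous, and
admissible exponents exist, by the De Giorgi--Nash theorem
\cite[Theorem~8.24]{GT}: if $B_r$ denotes the ball $\{|x| < r\}$, then
$\|\psi\|_{C^\beta(B_1)} \le C(\|\psi\|_{L^2(B_2)} + \|H\psi\|_{L^\infty(B_2)})$
for some $\beta > 0$ depending only on $n$ and $\lambda_2/\lambda_1$.

\begin{thm}\label{main1} {\em (Linear case)}\\
Assume \eqref{elliptic} and \eqref{Ahyp}, let $\beta$ be admissible, and let
$m > n/2$. For every $v_0 \in L^2(m)$, equation \eqref{veq} with $\cN = 0$
has a unique solution $v \in C^0([0,+\infty),L^2(m))$ with $v(0) = v_0$. If
\begin{equation}\label{murange}
  0 \,<\, \mu \,<\, \frac12\,\min\Bigl(m - \frac n2\,,\,\nu\,,\,\beta\Bigr)\,,
\end{equation}
then, with $\alpha = \int v_0\dd y$ and a constant $C$ that does not depend
on $v_0$,
\begin{equation}\label{conv1}
  \|v(\tau) - \alpha\phi\|_{L^2(m)} \,\le\, C\,e^{-\mu\tau}\,\|v_0\|_{L^2(m)}\,,
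  \qquad \tau \ge 0\,.
\end{equation}
\end{thm}

\begin{rem}\label{samebeta}
In \cite{GJR} it is also assumed that $A$ is Lipschitz and that $A_\infty$ is
Lipschitz on the unit sphere, and $\beta \in (0,1]$ is an exponent for which
the Green function of $H$ satisfies
\begin{equation}\label{Green}
  |\nabla_xG(x,y)| \,\le\, C\biggl(\frac{1}{|x-y|^{n-1}} +
  \frac{1}{|x|^{1-\beta}|x-y|^{n-2+\beta}}\biggr)\,.
\end{equation}
We check in Lemma~\ref{greenlem} that every such exponent is admissible.
Thus Theorem~\ref{main1} contains \cite[Theorem~1.3]{GJR}, with no loss in
the rate. The dependence on $\beta$ cannot be removed, since the spectral gap
of $L$ may be arbitrarily small \cite[Section~3.2]{GJR}.
\end{rem}

In the same way, the next statement contains \cite[Theorem~1.6]{GJR}.

\begin{thm}\label{main2} {\em (Semilinear case)}\\
Assume \eqref{elliptic}--\eqref{Ahyp}, let $\beta$ be admissible, let
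$m > n/2$, and set $\eta = \frac n2(\sigma-1) - 1$. There exists
$\epsilon_0 > 0$ with the following property. If $\|v_0\|_{L^2(m)} \le
\epsilon_0$, equation \eqref{veq} has a unique solution
$v \in C^0([0,+\infty),L^2(m))$ with $v(0) = v_0$, and there is a number
$\alpha_* \in \R$ such that, for every $\mu < \eta$ satisfying \eqref{murange},
\begin{equation}\label{conv2}
  \|v(\tau) - \alpha_*\phi\|_{L^2(m)} \,\le\, C\,e^{-\mu\tau}\,\|v_0\|_{L^2(m)}\,,
  \qquad \tau \ge 0\,,
\end{equation}
where $C$ does not depend on $v_0$.
\end{thm}

The proof in \cite{GJR} couples an energy estimate for $w = v - \alpha\phi$
with energy estimates for the antiderivatives $H^{-1}w$, $H^{-2}w$, and so
on. It requires a theory of $H^{-1}$ in weighted spaces, and the number of
functionals grows with $n$. It is written out for $n = 2$ and $n = 3$ (with
$\mu < 1/4$ in the three-dimensional semilinear case), and outlined in higher
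dimensions.

We use neither antiderivatives nor energy functionals. Let $U(\tau,s)$ be the
evolution operator of \eqref{veq} with $\cN = 0$, let $S(\tau)$ be the
semigroup of the limiting equation $\partial_\tau v = Lv$, and let
$Pf = \phi\int f\dd y$. Writing $\|\cdot\|_m$ for the {\em operator} norm in
$L^2(m)$, we prove that
\begin{align}
  \|S(\tau) - P\|_m \,&\le\, C\,e^{-\gamma\tau/2}
  &&\hbox{if}\quad 0 < \gamma < \min(m - n/2,\beta)\,, \label{gap}\\
  \|U(s+1,s) - S(1)\|_m \,&\le\, C\,e^{-\gamma s/2}
  &&\hbox{if}\quad 0 < \gamma < \min(\nu,\beta)\,, \label{step}
\end{align}
for all $\tau,s \ge 0$. Both bounds come from \eqref{admissible}, applied to
$\psi = e^{-tH}g$. The estimates that involve $\beta$ are first obtained in
the unweighted space $L^2(\R^n)$, where $H$ is selfadjoint. The weight is
then restored by interpolation, at an arbitrarily small cost in the exponent.
A telescoping sum turns \eqref{gap} and \eqref{step} into
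Theorem~\ref{main1}. Apart from elementary semigroup theory, we rely only on
the De Giorgi--Nash theorem, Aronson's Gaussian bounds, and interpolation
between weighted $L^2$ spaces. No result of \cite{GJR} is assumed.

Each step has precedents. Iterating the evolution over a fixed time, followed
by a rescaling, is the renormalization method of Bricmont, Kupiainen, and Lin
\cite{BKL}. For \eqref{gap} we subtract the value of the kernel at the
origin, as one does for the heat equation \cite{Va}. Elliptic regularity is
transferred to heat kernels in \cite{Au,CJKS}, and differences of diffusion
semigroups are bounded in terms of their coefficients in \cite{CQHZ}. The
pointwise bound we use in the semilinear case goes back to Weissler
\cite{We}. Finally, Proposition~\ref{phiprop} and the idea of its proof, like
the link between elliptic regularity and the convergence rate, are due to
\cite{GJR}.

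Section~\ref{sec2} recalls the classical tools and draws two consequences of
\eqref{admissible}. Proposition~\ref{phiprop} and estimate \eqref{gap} are
established in Section~\ref{sec3}. We prove \eqref{step} and
Theorem~\ref{main1} in Section~\ref{sec4}, and Theorem~\ref{main2} in
Section~\ref{sec5}. The appendix justifies Remark~\ref{samebeta}. Throughout,
the constants $C$ may depend on the equation and on the exponents, but not on
the time variables or on the functions being estimated.

\section{The diffusion semigroups}\label{sec2}

\subsection{Classical estimates}\label{ssec21}

For $0 \le \tau < \infty$ we set $A_\tau(x) = A(e^{\tau/2}x)$. For
$0 \le \tau \le \infty$, let $H_\tau = -\div(A_\tau\nabla\,\cdot\,)$ be the
nonnegative selfadjoint operator in $L^2(\R^n)$ associated with the form
$\int(A_\tau\nabla f,\nabla g)\dd x$ on $H^1(\R^n)$. In particular
$H_\infty = H$. All these matrices satisfy \eqref{elliptic}, so the constants
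below do not depend on $\tau$.

\medskip\noindent
a) By the spectral theorem, for all $t > 0$,
\begin{equation}\label{spectral}
  \|e^{-tH_\tau}g\|_{L^2} + t^{1/2}\|\nabla e^{-tH_\tau}g\|_{L^2}
  + t\,\|H_\tau e^{-tH_\tau}g\|_{L^2} \,\le\, C\|g\|_{L^2}\,.
\end{equation}

\noindent
b) By the theorems of Nash \cite{Na} and Aronson \cite{Ar}, see also
\cite{St}, the operator $e^{-tH_\tau}$ has a jointly continuous kernel
$\Gamma_\tau(x,y,t)$. This kernel is symmetric and H\"older continuous in
$(x,y)$, and satisfies $\int\Gamma_\tau(x,y,t)\dd x = 1$ and
\begin{equation}\label{Aronson}
  C^{-1}t^{-n/2}e^{-C|x-y|^2/t} \,\le\, \Gamma_\tau(x,y,t) \,\le\,
  C\,t^{-n/2}e^{-|x-y|^2/(Ct)}\,.
\end{equation}
We write $\Gamma = \Gamma_\infty$. The upper bound gives
$\|e^{-tH_\tau}g\|_{L^\infty} \le Ct^{-n/4}\|g\|_{L^2}$. Since
$1+|x|^2 \le 2(1+|x-y|^2)(1+|y|^2)$, it also gives, by Young's inequality for
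convolutions,
\begin{equation}\label{bounded}
  \|e^{-tH_\tau}\|_M \,\le\, C_M\,, \qquad 0 \le t \le 1\,, \quad M \ge 0\,.
\end{equation}

\noindent
c) If $0 < m < M$, a function $f$ and a linear operator $T$ satisfy
\begin{equation}\label{interp}
  \|f\|_{L^2(m)} \,\le\, \|f\|_{L^2}^{1-m/M}\,\|f\|_{L^2(M)}^{m/M}\,, \qquad
  \|T\|_m \,\le\, \|T\|_0^{1-m/M}\,\|T\|_M^{m/M}\,.
\end{equation}
The first bound is H\"older's inequality, and the second is the Riesz--Thorin
theorem with change of measure \cite{SW}.

\medskip\noindent
d) The dilations $(R_\lambda f)(x) = \lambda^nf(\lambda x)$, $\lambda > 0$,
preserve integrals and act strongly continuously on $L^2(m)$. A change of
variables shows that
\begin{equation}\label{scaling}
  R_{e^{\tau/2}}\,e^{-e^\tau tH_0} \,=\, e^{-tH_\tau}R_{e^{\tau/2}}\,, \qquad
  R_\lambda\,e^{-\lambda^2tH} \,=\, e^{-tH}R_\lambda\,.
\end{equation}

These facts settle the Cauchy problem. If $f \in L^2(M)$ with $M > m$, then
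$e^{-tH_0}f \to f$ in $L^2(m)$ as $t \to 0$, by \eqref{bounded} and
\eqref{interp}. By density, $e^{-tH_0}$ is a strongly continuous semigroup in
$L^2(m)$. The map $u \mapsto N(u)$ is globally Lipschitz in that space.
Hence, for any $v_0 \in L^2(m)$, the integral form of \eqref{ueq},
\begin{equation}\label{mild}
  u(t) \,=\, e^{-tH_0}v_0 + \int_0^te^{-(t-t')H_0}N\bigl(u(t')\bigr)\dd t'\,,
\end{equation}
has a unique solution $u \in C^0([0,+\infty),L^2(m))$, and the Picard
iterates converge to it on bounded time intervals \cite[Section~6.1]{Pa}.
Through \eqref{variables}, this gives existence and uniqueness in
Theorems~\ref{main1} and \ref{main2}.

\subsection{Regularity at the origin}\label{ssec22}

The exponent $\beta$ enters the proof only through the following lemma.

\begin{lem}\label{originlem}
Let $\beta$ be admissible, $0 < \gamma < \beta$, and $m > 0$. Then
\begin{align}
  \|\Gamma(\cdot,z,\theta) - \Gamma(\cdot,0,\theta)\|_{L^2(m)} \,&\le\, C|z|^\gamma\,,
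  && |z| \le 1\,,\quad \tfrac12 \le \theta \le 1\,, \label{holder}\\
  \bigl\||x|^{-\gamma}\nabla e^{-tH}g\bigr\|_{L^2} \,&\le\,
  C\,t^{-(1+\gamma)/2}\|g\|_{L^2}\,, && t > 0\,,\quad g \in L^2(\R^n)\,. \label{gradient}
\end{align}
\end{lem}

\begin{proof}
Let $\|g\|_{L^2} \le 1$, $\frac12 \le \theta \le 1$, and $\psi = e^{-\theta H}g$.
Since $H\psi = e^{-\theta H/2}He^{-\theta H/2}g$, properties a) and b) show
that $[\psi] \le C$. By \eqref{admissible},
\begin{equation}\label{psiholder}
  |\psi(z) - \psi(0)| \,\le\, C|z|^\beta\,, \qquad z \in \R^n\,.
\end{equation}
Now $\psi(z) - \psi(0)$ is the scalar product of $g$ with
$\Gamma(\cdot,z,\theta) - \Gamma(\cdot,0,\theta)$, so the $L^2$ norm of the
latter function is at most $C|z|^\beta$. For $|z| \le 1$, its $L^2(M)$ norm
is bounded for every $M$, by \eqref{Aronson}. Using \eqref{interp} with $M$
such that $\beta(1 - m/M) = \gamma$, we obtain \eqref{holder}.

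By \eqref{scaling}, it suffices to prove \eqref{gradient} for $t = 1$, so we
take $\theta = 1$. For $0 < r \le 1$, let $\chi$ be a cut-off function
supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\chi| \le 2/r$.
Multiplying $H\psi$ by $\chi^2(\psi - \psi(0))$ and integrating by parts
gives Caccioppoli's inequality. Together with \eqref{psiholder} and
$n \ge 2$, it yields
\[
  \int_{B_r}|\nabla\psi|^2\dd x \,\le\, C\int_{B_{2r}}\Bigl(
  \frac{|\psi-\psi(0)|^2}{r^2} + |\psi-\psi(0)|\,|H\psi|\Bigr)\dd x
  \,\le\, C\,r^{n-2+2\beta} \,\le\, C\,r^{2\beta}\,.
\]
We split $B_1$ into dyadic annuli and conclude that
\[
  \int_{\R^n}|x|^{-2\gamma}|\nabla\psi|^2\dd x \,\le\, \|\nabla\psi\|_{L^2}^2
  + C\sum_{j\ge0}2^{2\gamma j}\,2^{-2\beta j} \,\le\, C\,. \qedhere
\]
\end{proof}

\section{The limiting equation in self-similar variables}\label{sec3}

From now on $m > n/2$ is fixed. By \eqref{variables} and \eqref{scaling}, the
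evolution operator of \eqref{veq} with $\cN = 0$ is
\begin{equation}\label{Udef}
  U(\tau,s) \,=\, R_{e^{\tau/2}}\,e^{-(e^\tau-e^s)H_0}R_{e^{-s/2}}
  \,=\, e^{-(1-e^{s-\tau})H_\tau}R_{e^{(\tau-s)/2}}\,, \qquad 0 \le s \le \tau\,.
\end{equation}
When $A = A_\infty$ it reduces to $S(\tau-s)$, where $S$ is the semigroup
\begin{equation}\label{Sdef}
  S(\tau) \,=\, e^{-(1-e^{-\tau})H}R_{e^{\tau/2}}\,, \qquad \tau \ge 0\,.
\end{equation}
All these operators preserve integrals, and \eqref{bounded} shows that
\begin{equation}\label{shorttime}
  \|U(\tau,s)\|_m + \|S(\tau-s)\|_m \,\le\, C\,, \qquad 0 \le s \le \tau \le s+1\,.
\end{equation}

\subsection{The principal eigenfunction}\label{ssec31}

\begin{proof}[Proof of Proposition~\ref{phiprop}]
As in \cite[Section~3.3]{GJR}, we take $\phi = \Gamma(\cdot,0,1)$. The
normalization, the H\"older continuity, and the Gaussian bounds are contained
in b), and $\phi = e^{-H/2}\Gamma(\cdot,0,1/2)$ belongs to $H^1(\R^n)$. By
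\eqref{scaling},
\begin{equation}\label{selfsim}
  \Gamma(\cdot,0,t) \,=\, R_{1/\sqrt t}\,\phi\,, \qquad t > 0\,.
\end{equation}
For any $\psi \in H^1(\R^n)$, the function $u(t) = R_{1/\sqrt t}\,\psi$ satisfies
\[
  \partial_tu - \div(A_\infty\nabla u) \,=\, -t^{-1}R_{1/\sqrt t}\,L\psi
\]
in the sense of distributions. Thus \eqref{selfsim} implies $L\phi = 0$.
Conversely, let $\psi \in H^1 \cap L^1$ satisfy $L\psi = 0$ and
$\int\psi\dd y = 1$. Then $u \in C^0((0,+\infty),H^1)$ is a weak solution of
$\partial_tu + Hu = 0$, and is therefore given by the semigroup. For
$0 < t < 1$ we get
\[
  \psi(x) \,=\, \bigl(e^{-(1-t)H}u(t)\bigr)(x) \,=\,
  \int_{\R^n}\Gamma\bigl(x,\sqrt t\,y,1-t\bigr)\psi(y)\dd y\,.
\]
As $t \to 0$, the integral tends to $\phi(x)$ by dominated convergence.
\end{proof}

The projection $Pf = \phi\int f\dd y$ is bounded in $L^2(m)$. It follows from
\eqref{Sdef} and \eqref{selfsim} that $S(\tau)\phi = \phi$. Since integrals
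are preserved, we have
\begin{equation}\label{Prel}
  S(\tau)P \,=\, PS(\tau) \,=\, PU(\tau,s) \,=\, P\,.
\end{equation}

\subsection{The spectral gap}\label{ssec32}

\begin{prop}\label{gapprop}
If $0 < \gamma < \min(m-n/2,\beta)$, then $\|S(\tau) - P\|_m \le
Ce^{-\gamma\tau/2}$ for all $\tau \ge 0$.
\end{prop}

\begin{proof}
By \eqref{shorttime} we may assume that $\tau \ge 1$, so that
$\theta = 1 - e^{-\tau} \in [\frac12,1]$. Given $f \in L^2(m)$, we set
$w = f - Pf$, $\lambda = e^{\tau/2}$, and $h = R_\lambda w$. Then
$(S(\tau) - P)f = S(\tau)w = e^{-\theta H}h$. Let $h_+$ be equal to $h$
outside $B_1$ and to zero inside. As $h$ has zero integral,
\[
  e^{-\theta H}h \,=\, \int_{B_1}\bigl(\Gamma(\cdot,z,\theta) -
  \Gamma(\cdot,0,\theta)\bigr)h(z)\dd z \,+\, e^{-\theta H}h_+
  \,-\, \Gamma(\cdot,0,\theta)\int_{\R^n}h_+\dd z\,.
\]
We apply \eqref{holder} to the first term, \eqref{bounded} to the second, and
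\eqref{Aronson} with the embedding $L^2(m) \hookrightarrow L^1$ to the third.
Since $\|h_+\|_{L^2(m)} \le C\||z|^mh\|_{L^2}$, this gives
\begin{align*}
  \|e^{-\theta H}h\|_{L^2(m)} \,&\le\, C\bigl\||z|^\gamma h\bigr\|_{L^1}
  + C\bigl\||z|^mh\bigr\|_{L^2} \\
  \,&=\, C\lambda^{-\gamma}\bigl\||y|^\gamma w\bigr\|_{L^1}
  + C\lambda^{n/2-m}\bigl\||y|^mw\bigr\|_{L^2}\,.
\end{align*}
Because $\gamma < m - n/2$, we have $\lambda^{n/2-m} \le \lambda^{-\gamma}$
and, by the Cauchy--Schwarz inequality, $\||y|^\gamma w\|_{L^1} \le
C\|w\|_{L^2(m)}$. The right-hand side is thus at most
$C\lambda^{-\gamma}\|f\|_{L^2(m)}$.
\end{proof}

\section{Convergence in the linear case}\label{sec4}

\subsection{Comparison over one time step}\label{ssec41}

\begin{prop}\label{stepprop}
If $0 < \gamma < \min(\nu,\beta)$, then $\|U(s+1,s) - S(1)\|_m \le
Ce^{-\gamma s/2}$ for all $s \ge 0$.
\end{prop}

\begin{proof}
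Let $\tau = s+1$ and $\theta = 1 - e^{-1}$. By \eqref{Udef} and \eqref{Sdef},
\[
  U(s+1,s) - S(1) \,=\, TR_{\sqrt e}\,, \qquad\hbox{where}\quad
  T \,=\, e^{-\theta H_\tau} - e^{-\theta H}\,,
\]
so it is enough to estimate $\|T\|_m$. Fix $\gamma'$ with
$\gamma < \gamma' < \min(\nu,\beta)$. Since $A - A_\infty$ is bounded,
\eqref{Ahyp} implies that
\begin{equation}\label{Adiff}
  \|A_\tau(x) - A_\infty(x)\| \,\le\, C\,e^{-\gamma'\tau/2}\,|x|^{-\gamma'}\,.
\end{equation}
For $f,g \in L^2(\R^n)$, we differentiate the $L^2$ scalar product
$\langle e^{-tH}f,e^{-(\theta-t)H_\tau}g\rangle$ with respect to
$t \in (0,\theta)$ and obtain Duhamel's formula
\[
  \langle Tf,g\rangle \,=\, -\int_0^\theta\!\int_{\R^n}\Bigl((A_\tau - A_\infty)
  \nabla e^{-tH}f\,,\,\nabla e^{-(\theta-t)H_\tau}g\Bigr)\dd x\dd t\,.
\]
We insert \eqref{Adiff}, and use \eqref{gradient} for the factor containing
$f$ and \eqref{spectral} for the factor containing $g$. As $\gamma' < 1$, we find
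\[
  \|T\|_0 \,\le\, C\,e^{-\gamma'\tau/2}\int_0^\theta t^{-(1+\gamma')/2}
  (\theta-t)^{-1/2}\dd t \,\le\, C\,e^{-\gamma'\tau/2}\,.
\]
Moreover $\|T\|_M \le 2C_M$ for every $M$, by \eqref{bounded}. The result
follows from \eqref{interp}, with $M$ such that $\gamma'(1 - m/M) = \gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}\label{ssec42}

Let $\mu$ satisfy \eqref{murange}. We shall prove that
\begin{equation}\label{Uconv}
  \|U(\tau,s) - P\|_m \,\le\, C\,e^{-\mu(\tau-s)}\,, \qquad 0 \le s \le \tau\,.
\end{equation}
The case $s = 0$ is \eqref{conv1}.

Choose $\gamma$ with $2\mu < \gamma < \min(m-n/2,\nu,\beta)$, and let
$q = e^{-\gamma/2}$. For $s \ge 0$ and integers $k \ge 0$, we set
\[
  U_k \,=\, U(s+k,s)\,, \qquad E_k \,=\, U(s+k+1,s+k) - S(1)\,.
\]
Then $U_{k+1} = S(1)U_k + E_kU_k$, and $PE_k = 0$ by \eqref{Prel}. Therefore
\[
  U_k - P \,=\, S(k) - P + \sum_{j=0}^{k-1}\bigl(S(k-1-j) - P\bigr)E_jU_j\,.
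\]
Propositions~\ref{gapprop} and \ref{stepprop} give $\|S(j) - P\|_m \le Cq^j$
and $\|E_j\|_m \le Cq^j$, uniformly in $s$, so that
\[
  \|U_k - P\|_m \,\le\, Cq^ka_k\,, \qquad\hbox{where}\quad
  a_k \,=\, 1 + \sum_{j=0}^{k-1}\|U_j\|_m\,.
\]
In particular $a_{k+1} \le (1 + Cq^k)a_k + \|P\|_m$. The product
$\prod_k(1 + Cq^k)$ converges, hence $a_k \le C(k+1)$ and
\[
  \|U_k - P\|_m \,\le\, C(k+1)q^k \,\le\, C\,e^{-\mu k}\,.
\]
This is \eqref{Uconv} when $\tau - s$ is an integer. In general, we choose
$s' \in [s,s+1)$ such that $\tau - s'$ is a nonnegative integer. By
\eqref{Prel} we have $U(\tau,s) - P = (U(\tau,s') - P)\,U(s',s)$, and the
last factor is bounded by \eqref{shorttime}. \qed

\section{Convergence in the semilinear case}\label{sec5}

We first dominate the solution of \eqref{mild} by the linear solution
$\bar u(t) = e^{-tH_0}|v_0|$. The nonlinearity can then be treated as a known
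source term.

\begin{lem}\label{Nlem}
If $v_0 \in L^2(m)$ and $\|v_0\|_{L^1}$ is small enough, the solution of
\eqref{veq} satisfies
\begin{equation}\label{source}
  \|\cN(\tau,v(\tau))\|_{L^2(m)} \,\le\, C\,e^{-\eta\tau}\,\|v_0\|_{L^2(m)}\,,
  \qquad \tau \ge 0\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa(t) = 2C_0\min(1,\delta^{\sigma-1}t^{-1-\eta})$. Since $\eta > 0$,
we can fix $\delta > 0$ so small that $\int_0^\infty\kappa(t)\dd t \le 1$. If
$\|v_0\|_{L^1}$ is small enough, \eqref{Aronson} gives
$2\bar u(x,t) \le \delta t^{-n/2}$ for all $x$ and $t > 0$. By \eqref{Nhyp}
we have $|N(u)| \le C_0|u|\min(1,|u|^{\sigma-1})$, so that
\begin{equation}\label{implication}
  |u| \,\le\, 2\bar u(x,t) \qquad\hbox{implies}\qquad
  |N(u)| \,\le\, \kappa(t)\,\bar u(x,t)\,.
\end{equation}
Let $u^{(j)}$ be the Picard iterates of \eqref{mild}, starting from
$u^{(0)} = 0$. If $|u^{(j)}| \le 2\bar u$, the positivity of the kernel shows that
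\[
  |u^{(j+1)}(t)| \,\le\, \bar u(t) + \int_0^t\kappa(t')\,e^{-(t-t')H_0}\bar u(t')\dd t'
  \,=\, \Bigl(1 + \int_0^t\kappa(t')\dd t'\Bigr)\bar u(t) \,\le\, 2\bar u(t)\,.
\]
In the limit we get $|u| \le 2\bar u$. Hence $|N(u)| \le C(1+t)^{-1-\eta}\bar u$
by \eqref{implication}, which in self-similar variables reads
\[
  |\cN(\tau,v(\tau))| \,\le\, C\,e^{-\eta\tau}\,U(\tau,0)|v_0|\,.
\]
It remains to note that $\|U(\tau,0)\|_m \le C$, by \eqref{Uconv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $L^2(m) \hookrightarrow L^1(\R^n)$, Lemma~\ref{Nlem} applies when
$\epsilon_0$ is small. Let $F(s) = \cN(s,v(s))$ and
\[
  \alpha_* \,=\, \int_{\R^n}v_0\dd y + \int_0^\infty\!\int_{\R^n}F(s)\dd y\dd s\,.
\]
In the variables \eqref{variables}, equation \eqref{mild} becomes
$v(\tau) = U(\tau,0)v_0 + \int_0^\tau U(\tau,s)F(s)\dd s$. Therefore
\[
  v(\tau) - \alpha_*\phi \,=\, \bigl(U(\tau,0) - P\bigr)v_0
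  + \int_0^\tau\bigl(U(\tau,s) - P\bigr)F(s)\dd s - \int_\tau^\infty PF(s)\dd s\,.
\]
By \eqref{Uconv} and \eqref{source}, the $L^2(m)$ norm of the right-hand side
is at most
\[
  C\Bigl(e^{-\mu\tau} + \int_0^\tau e^{-\mu(\tau-s)}e^{-\eta s}\dd s
  + e^{-\eta\tau}\Bigr)\|v_0\|_{L^2(m)}\,.
\]
As $\mu < \eta$, this proves \eqref{conv2}.
\end{proof}

\section{Appendix: the exponent of the Green function}\label{sec6}

This section serves only to compare our exponent with that of \cite{GJR}. The
Green function of $H$ is a symmetric kernel $G(x,y)$, bounded in absolute
value by $C|x-y|^{2-n}$ if $n \ge 3$ and by $C(1 + |\log|x-y||)$ if $n = 2$,
such that $G(\cdot,y) \in W^{1,1}_{\rm loc}(\R^n)$ and
\begin{equation}\label{Dirac}
  \int_{\R^n}\bigl(A_\infty(x)\nabla_xG(x,y),\nabla\zeta(x)\bigr)\dd x
  \,=\, \zeta(y)\,, \qquad \zeta \in C^\infty_c(\R^n)\,.
\end{equation}

\begin{lem}\label{greenlem}
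Suppose that $A_\infty$ is Lipschitz on the unit sphere. If \eqref{Green}
holds for some $\beta \in (0,1]$, then $\beta$ is admissible.
\end{lem}

\begin{proof}
We first verify the usual representation formula
\begin{equation}\label{represent}
  \zeta(x) \,=\, \int_{\R^n}G(x,y)\,H\zeta(y)\dd y \quad\hbox{a.e.}\,,
\end{equation}
for compactly supported $\zeta \in D(H)$. Given $f \in C^\infty_c(\R^n)$, the
function $\Phi = \int G(\cdot,y)f(y)\dd y$ is locally bounded, and
$|\nabla\Phi(x)| \le C(1 + |x|^{\beta-1})$ by \eqref{Green}. Thus
$\Phi \in H^1_{\rm loc}(\R^n)$. By \eqref{Dirac}, the identity
$\int(A_\infty\nabla\Phi,\nabla\zeta)\dd x = \int f\zeta\dd x$ holds for all
test functions, hence for all compactly supported $\zeta \in H^1(\R^n)$. If
$\zeta \in D(H)$, its left-hand side equals $\int\Phi\,H\zeta\dd x$. Since
$f$ is arbitrary and $G$ is symmetric, \eqref{represent} follows.

Now let $\psi \in D(H)$ with $[\psi] \le 1$, and fix $\chi \in C^\infty_c(B_3)$
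equal to $1$ on $B_2$. We have
\[
  H(\chi\psi) \,=\, \chi H\psi - 2(A_\infty\nabla\chi,\nabla\psi)
  - \psi\div(A_\infty\nabla\chi)\,,
\]
and $\div(A_\infty\nabla\chi)$ is bounded because $A_\infty$ is Lipschitz
outside $B_1$. So $\chi\psi \in D(H)$, with $|H(\chi\psi)| \le 1$ on $B_2$
and $\|H(\chi\psi)\|_{L^1} \le C$. We differentiate \eqref{represent} with
$\zeta = \chi\psi$ and apply \eqref{Green}. For almost all $x \in B_1$,
\[
  |\nabla\psi(x)| \,\le\, \int_{B_2}|\nabla_xG(x,y)|\dd y
  + C\sup_{|y|\ge2}|\nabla_xG(x,y)| \,\le\, C|x|^{\beta-1}\,.
\]
As $\psi$ is continuous, integration along rays gives
$|\psi(x) - \psi(0)| \le C|x|^\beta$ in $B_1$, which proves \eqref{admissible}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G.~Aronson, Bounds for the fundamental solution of a
parabolic equation, {\em Bull. Amer. Math. Soc.} {\bf 73} (1967), 890--896.

\bibitem{Au} P.~Auscher, Regularity theorems and heat kernel for elliptic
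operators, {\em J. London Math. Soc.} {\bf 54} (1996), 284--296.

\bibitem{BKL} J.~Bricmont, A.~Kupiainen, and G.~Lin, Renormalization group
and asymptotics of solutions of nonlinear parabolic equations,
{\em Comm. Pure Appl. Math.} {\bf 47} (1994), 893--922.

\bibitem{CQHZ} Z.-Q.~Chen, Z.~Qian, Y.~Hu, and W.~Zheng, Stability and
approximations of symmetric diffusion semigroups and kernels,
{\em J. Funct. Anal.} {\bf 152} (1998), 255--280.

\bibitem{CJKS} Th.~Coulhon, R.~Jiang, P.~Koskela, and A.~Sikora, Gradient
estimates for heat kernels and harmonic functions, arXiv:1703.02152.

\bibitem{DC} G.~Duro and A.~Carpio, Asymptotic profiles for
convection-diffusion equations with variable diffusion,
{\em Nonlinear Anal.} {\bf 45} (2001), 407--433.

\bibitem{DZ1} G.~Duro and E.~Zuazua, Large time behavior for
convection-diffusion equations in $\R^N$ with asymptotically constant
diffusion, {\em Comm. Partial Differential Equations} {\bf 24} (1999), 1283--1340.

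\bibitem{DZ2} G.~Duro and E.~Zuazua, Large time behavior for
convection-diffusion equations in $\R^N$ with periodic coefficients,
{\em J. Differential Equations} {\bf 167} (2000), 275--315.

\bibitem{GJR} Th.~Gallay, R.~Joly, and G.~Raugel, Asymptotic self-similarity
in diffusion equations with nonconstant radial limits at infinity,
arXiv:2005.13882 (2020).

\bibitem{GR} Th.~Gallay and G.~Raugel, Scaling variables and asymptotic
expansions in damped wave equations, {\em J. Differential Equations}
{\bf 150} (1998), 42--97.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\em Elliptic Partial
Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{Na} J.~Nash, Continuity of solutions of parabolic and elliptic
equations, {\em Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{Pa} A.~Pazy, {\em Semigroups of Linear Operators and Applications to
Partial Differential Equations}, Springer, 1983.

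\bibitem{SW} E.~M.~Stein and G.~Weiss, Interpolation of operators with change
of measures, {\em Trans. Amer. Math. Soc.} {\bf 87} (1958), 159--172.

\bibitem{St} D.~W.~Stroock, Diffusion semigroups corresponding to uniformly
elliptic divergence form operators, {\em S\'eminaire de Probabilit\'es}
{\bf 22} (1988), 316--347.

\bibitem{Va} J.~L.~V\'azquez, Asymptotic behaviour methods for the heat
equation. Convergence to the Gaussian, arXiv:1706.10034.

\bibitem{We} F.~B.~Weissler, Existence and non-existence of global solutions
for a semilinear heat equation, {\em Israel J. Math.} {\bf 38} (1981), 29--40.

\end{thebibliography}

\end{document}
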